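\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{remark*}{Remark}

\newcommand{\bC}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\Sc}{\mathcal S}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fX}{\mathfrak X}
\DeclareMathOperator{\GL}{GL}
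\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\rk}{rk}

\title{A short proof of the relative Kazhdan isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aizenbud, Avni and Gourevitch proved that, for a uniform spherical pair $(G,H)$,
the Hecke modules of functions on $G(F)/H(F)$ and on $G(E)/H(E)$ are isomorphic
when the local fields $F$ and $E$ are close enough. We give a short proof. By the
Cartan decomposition of $H$, Kazhdan's isomorphism preserves integration over $H$,
and this functional determines the module. The proof needs only two of the four
axioms of a uniform spherical pair, and it says explicitly how close the fields
must be.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Two non-Archimedean local fields $F$ and $E$ are called $n$-close if the rings
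$O_F/\cP_F^n$ and $O_E/\cP_E^n$ are isomorphic. Let $G$ be a split reductive group,
and let $\cH_\ell(F)$ be the Hecke algebra of $G(F)$ with respect to the congruence
subgroup $K_\ell(F)$. Kazhdan \cite{Kaz} constructed an isomorphism
$\Phi:\cH_\ell(F)\to\cH_\ell(E)$ for sufficiently close fields. Ganapathy \cite{Gan}
showed that, for $\ell\ge1$, it is enough that they be $\ell$-close.

Now let $H<G$ be a reductive subgroup, and consider the $\cH_\ell(F)$-module
\[
\cM_\ell(F):=\Sc(G(F)/H(F))^{K_\ell(F)}.
\]
The main theorem of Aizenbud, Avni and Gourevitch \cite[Theorem 3.2.3]{AAG} extends
Kazhdan's isomorphism to this module when the pair $(G,H)$ is \emph{uniform
spherical}. This means, roughly, that the $K_0(F)$-orbits on $G(F)/H(F)$ have
representatives that do not depend on $F$ and are well behaved. The pair and the
fields are taken over a common base ring $R$, and the definition involves a
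constant $\ell_0$ (see \S\ref{subsec:def}). We prove that theorem in the following
sharper form.

\begin{introtheorem}[see Theorem \ref{thm:main}]\label{intro:main}
Let $(G,H)$ be a uniform spherical pair over $R$, let $\ell\geq0$, and put
$n=\max(\ell,\ell_0+1)$. If $F$ and $E$ are $n$-close over $R$, then there is a
unique isomorphism $\cM_\ell(F)\to\cM_\ell(E)$ of modules over
$\cH_\ell(F)\cong\cH_\ell(E)$ that matches the Haar measures on the $K_\ell$-orbits
of the given representatives.
\end{introtheorem}

The proof in \cite{AAG} first matches the orbits, using the smoothness of certain
transporter schemes. It then shows, by an implicit function theorem and a chain of
valuation estimates, that any single relation in the module survives in close enough
fields. Finally, it uses the Noetherian property of the Hecke algebra to reduce to
finitely many relations. The resulting $n$ is not explicit and depends on $F$.

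We need none of these steps. Let $\pr(f)(gH)=\int_Hf(gh)\,dh$. The axioms show at
once that $\cM_\ell$ is the image of a space of Hecke operators under $\pr$. All the
relations are then detected by a single linear functional, because
\[
\|\pr(f)\|^2_{L^2(G/H)}=\int_H (f^**f)(h)\,dh .
\]
The Cartan decomposition \emph{of the subgroup $H$} shows that $\Phi$ preserves the
right-hand side. So $\Phi$ preserves the kernel of $\pr$, and the theorem follows.
Apart from standard structure theory, the only input is the isomorphism $\Phi$
itself, which is already needed to state the theorem.

For groups over $\bZ$, the introduction of \cite{AAG} words the result with an $n$
that is chosen before the fields. Read literally, this asks for more than is proved
there, since it requires one $n$ for all residue fields. Theorem \ref{intro:main}
gives such an $n$ whenever $\ell_0$ does not depend on $R$, as in both examples of
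\cite{AAG}. A separate argument, not needed for Theorem \ref{intro:main}, gives it
in general.

\begin{introtheorem}[see Section \ref{sec:res}]\label{intro:Z}
Let $(G,H)$ be a uniform spherical pair over $\bZ$. There is a constant $C=C(G,H)$
such that, for any $\ell\ge0$ and any $(\ell+C)$-close local fields $F$ and $E$, the
modules $\cM_\ell(F)$ and $\cM_\ell(E)$ are isomorphic over
$\cH_\ell(F)\cong\cH_\ell(E)$.
\end{introtheorem}

As in \cite{AAG}, one deduces a transfer principle for multiplicity one.

\begin{introcorollary}\label{intro:Gel}
Let $(G,H)$ be a uniform spherical pair over $\bZ$. If $(G(F),H(F))$ is a Gelfand
pair whenever $F$ has characteristic zero, then it is a Gelfand pair for every $F$.
\end{introcorollary}

\begin{remark*}
That a cyclic unitary module is determined by its positive functional is the
uniqueness part of the Gelfand--Naimark--Segal construction. What we add is its use
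here, through Lemma \ref{lem:int}. The spanning set in Step 1 of the proof of Theorem
\ref{thm:main} is the one found in \cite[Proposition 3.1.9]{AAG}. The method of
Section \ref{sec:res}, lowering the level by means of characters of congruence
subgroups, goes back to Howe \cite{How} and to Moy and Prasad \cite{MP}.
\end{remark*}

\begin{remark*}
Dhar \cite{Dha} proves a comparison of the same kind for Galois pairs of general
linear groups in odd residue characteristic, with general coefficients. His method is
different: it identifies the orbits by means of Hilbert's Theorem 90. Our argument
uses positivity, and hence complex coefficients, which is the setting of \cite{AAG}.
\end{remark*}

\subsection{Structure of the paper}
Section \ref{sec:prel} fixes notation and states the results that we quote.
Section \ref{sec:main} contains the whole proof of Theorem \ref{intro:main}.
Theorem \ref{intro:Z} is proved in Section \ref{sec:res}. In Section \ref{sec:ap}
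we derive Corollary \ref{intro:Gel} and revisit the two examples of \cite{AAG}.

\section{Preliminaries and notation}\label{sec:prel}

All local fields are non-Archimedean. Reductive group schemes are smooth and have
connected fibers. We write $\Sc(\cdot)$ for the locally constant, compactly
supported complex functions.

Fix a complete Noetherian local ring $R$ with residue field $\bF_q$, and an element
$\pi$ of its maximal ideal.

\begin{defn}[\cite{AAG}]
An \emph{$(R,\pi)$-local field} is a local field $F$ with a surjection $R\to O_F$
that takes $\pi$ to a uniformizer. Two such fields $F,E$ are \emph{$n$-close} if the
maps $R\to O_F/\pi^n$ and $R\to O_E/\pi^n$ have the same kernel. We then identify
these two quotients.
\end{defn}

Unless we say otherwise, all fields are $(R,\pi)$-local fields. For a cocharacter
$\mu$ defined over $R$ we put $\pi^\mu=\mu(\pi)$. Points over $R[\pi^{-1}]$ and their
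images over $F$ or $E$ are denoted by the same letter. If $A$ is a smooth affine group
over $R$, then $A(R)\to A(O_F/\pi^m)$ is onto by Hensel's lemma. If $A$ is reductive,
we normalize the Haar measure of $A(F)$ by $\vol A(O_F)=1$.

\begin{prop}[Cartan decomposition]\label{prop:Cartan}
Let $A$ be a reductive group over $R$. There are a split torus $S\subset A$ over $R$,
a set $\Lambda\subset X_*(S)$, and numbers $d_\mu$ such that, for every $F$,
\[
A(F)=\bigsqcup_{\mu\in\Lambda}A(O_F)\pi^\mu A(O_F),\qquad
\vol\bigl(A(O_F)\pi^\mu A(O_F)\bigr)=d_\mu .
\]
\end{prop}

This is standard. One lifts a maximal split torus of $A_{\bF_q}$ to $R$
\cite[Exp.~IX, \S\S3, 7]{SGA3} and takes for $\Lambda$ its dominant cocharacters. The
decomposition is then \cite[3.3.3]{Tit} for the unramified group $A_F$. For the volume
(cf.\ \cite[\S3.2]{Mac}), let $\bigoplus\fa_i$ be the grading of the Lie algebra by
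$\mu$, let $P$ be the parabolic subgroup with Lie algebra $\bigoplus_{i\ge0}\fa_i$,
and let $\overline U$ be the opposite unipotent radical. Then $d_\mu$ is the index in
$A(O_F)$ of
$A(O_F)\cap\pi^{-\mu}A(O_F)\pi^\mu=\pi^{-\mu}\overline U(O_F)\pi^\mu\cdot P(O_F)$. So
\[
d_\mu=|A(\bF_q)/P(\bF_q)|\cdot q^{\sum_{i>0}(i-1)\rk\fa_{-i}},
\]
in which $F$ does not appear.

From now on $G$ is a split reductive group over $R$, with a split maximal torus $T$
and a Borel subgroup $B\supset T$.

\begin{notn}
Let $K_0=K_0(F):=G(O_F)$, and let $K_\ell=K_\ell(F)$ be the kernel of reduction modulo
$\pi^\ell$. Let $\cH_\ell(F)\subset\Sc(G(F))$ be the convolution algebra of
$K_\ell$-bi-invariant functions. Its unit is $e_\ell:=1_{K_\ell}/\vol K_\ell$. Put
$f^*(g):=\overline{f(g^{-1})}$. For $m\geq\ell$, put
\[
\cH_{\ell,m}(F):=e_\ell*\cH_m(F).
\]
This is the left $\cH_\ell(F)$-module of functions in $\Sc(G(F))$ that are left
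$K_\ell$-invariant and right $K_m$-invariant.
\end{notn}

\begin{notn}
Let $\Gamma\subset G(R[\pi^{-1}])$ be the set of elements $a\pi^\lambda b$, where
$a,b\in G(R)$ and $\lambda$ is a cocharacter of $G$ over $R$.
\end{notn}

Every cocharacter of $G$ over $R$ is $G(R)$-conjugate to a dominant cocharacter of
$T$: this holds over $\bF_q$, and the conjugacy lifts by
\cite[Exp.~IX, \S\S3, 7]{SGA3}. So we get the same set $\Gamma$ if we allow only
dominant $\lambda\in X_*(T)$. By the Cartan decomposition, $\Gamma$ meets every
$K_m$-double coset in $G(F)$. Since $G$ comes from a split group over $\bZ$,
Kazhdan's isomorphism can be stated as follows.

\begin{thm}[{\cite[Theorem A]{Kaz}, \cite[Corollary 3.15]{Gan}}]\label{thm:Kaz}
Let $m\ge1$, and let $F$ and $E$ be $m$-close. The rule
$1_{K_m(F)\gamma K_m(F)}\mapsto 1_{K_m(E)\gamma K_m(E)}$, for $\gamma\in\Gamma$, is
well defined and extends to an isomorphism of algebras $\Phi:\cH_m(F)\to\cH_m(E)$.
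\end{thm}

In other words,
\begin{equation}\label{eq:Phi}
(\Phi f)(\gamma)=f(\gamma)\qquad\text{for all }\gamma\in\Gamma .
\end{equation}
The set $\Gamma$ is stable under inversion and under multiplication by $G(R)$. Hence
$\Phi$ commutes with $f\mapsto f^*$ and with translations by $G(R)$. For $\ell\le m$
we have $\Phi(e_\ell)=e_\ell$, because $e_\ell$ is the average of translates of $e_m$
by elements of $G(R)$ that can be chosen the same for both fields. Therefore $\Phi$
maps $\cH_{\ell,m}(F)$ onto $\cH_{\ell,m}(E)$, and $\cH_\ell(F)$ onto $\cH_\ell(E)$.
By \eqref{eq:Phi}, the latter map is Kazhdan's isomorphism of level $\ell$.

\section{Uniform Spherical Pairs}\label{sec:main}

In this section we prove Theorem \ref{intro:main}. Let $H\subset G$ be a closed
reductive subgroup over $R$.

\subsection{Definitions}\label{subsec:def}

\begin{defn}\label{def:uni}
We call $(G,H)$ \emph{uniform} if there are a finite set $\fX\subset G(R)/H(R)$, a set
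$\Upsilon$ of cocharacters of $G$ over $R$, and an integer $\ell_0\ge0$ such that, for
every $F$:
\begin{itemize}
\item[(U1)] $\pi^\Upsilon\fX$ meets every $K_0$-orbit in $G(F)/H(F)$;
\item[(U2)] $K_j\pi^\alpha K_jx=K_j\pi^\alpha x$ for all $j>\ell_0$,
$\alpha\in\Upsilon$ and $x\in\fX$.
\end{itemize}
A pair over $\bZ$ is \emph{uniform} if it is uniform over $W(\bF_q)[[\pi]]$ for every
$q$, where $W(\bF_q)$ is the ring of Witt vectors.
\end{defn}

These are conditions (1) and (4) of \cite[Definition 3.1.2]{AAG}. A \emph{uniform
spherical} pair is required to satisfy two further conditions, on smoothness of
transporters and on valuations. We do not use them, and we prove all our results for
uniform pairs.

\begin{notn}
Give $G(F)/H(F)$ the quotient measure. It identifies $\cM_\ell(F)$ with the space of
compactly supported $K_\ell$-invariant measures. For $x\in G(F)/H(F)$, put
$\delta_x:=1_{K_\ell x}/\vol(K_\ell x)$. Define
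\[
\pr:\Sc(G(F))\to\Sc(G(F)/H(F)),\qquad \pr(f)(gH):=\int_{H(F)}f(gh)\,dh .
\]
This map is onto, commutes with the left action of $G(F)$, and preserves the total
integral.
\end{notn}

\subsection{Close local fields}

The next two statements hold for any reductive subgroup. In both, $m\geq1$ and the
fields $F$ and $E$ are $m$-close.

\begin{lem}\label{lem:int}
Let $A\subset G$ be a closed reductive subgroup over $R$, possibly $G$ itself. Then
\[
\int_{A(E)}\Phi f=\int_{A(F)}f\qquad\text{for all }f\in\cH_m(F).
\]
\end{lem}

\begin{proof}
Let $Q\subset A(R)$ be a set of representatives for $A(O_F/\pi^m)=A(O_E/\pi^m)$. The
group $A(O_F)\times A(O_F)$ acts transitively on each double coset of Proposition
\ref{prop:Cartan}, preserving the measure, and $f$ is $K_m$-bi-invariant. Hence
\[
\int_{A(F)}f=\sum_{\mu\in\Lambda}\frac{d_\mu}{|Q|^2}\sum_{a,b\in Q}f(a\pi^\mu b).
\]
The same formula holds for $\Phi f$ over $E$. Since $a\pi^\mu b\in\Gamma$, the two
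sums agree term by term, by \eqref{eq:Phi}.
\end{proof}

\begin{prop}\label{prop:key}
For $\ell\le m$, the formula $\Psi(\pr f):=\pr(\Phi f)$ defines an isometric
isomorphism
\[
\Psi:\pr(\cH_{\ell,m}(F))\to\pr(\cH_{\ell,m}(E))
\]
of modules over $\cH_\ell(F)\cong\cH_\ell(E)$, which commutes with the action of
$G(R)$.
\end{prop}

\begin{proof}
For $f\in\cH_m(F)$ we have
\[
\int_{H(F)}f^**f=\int_{H(F)}\int_{G(F)}\overline{f(g)}f(gh)\,dg\,dh
=\int_{G(F)}\overline{f(g)}\,\pr(f)(gH)\,dg=\|\pr f\|_{L^2}^2 ,
\]
and likewise over $E$. Since $\Phi(f^**f)=(\Phi f)^**\Phi f$, Lemma \ref{lem:int} for
$A=H$ gives $\|\pr(\Phi f)\|_{L^2}=\|\pr f\|_{L^2}$. In particular, $\pr f=0$ if and
only if $\pr(\Phi f)=0$. So $\Psi$ is well defined and bijective. It commutes with
left convolution and with $G(R)$ because $\pr$ and $\Phi$ do.
\end{proof}

We can now prove the precise form of Theorem \ref{intro:main}.

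\begin{thm}\label{thm:main}
Let $(G,H)$ be a uniform pair, let $\ell\ge0$, and put $n=\max(\ell,\ell_0+1)$. If $F$
and $E$ are $n$-close, then there is a unique linear map
$\Psi:\cM_\ell(F)\to\cM_\ell(E)$ that intertwines the actions of
$K_0(F)/K_\ell(F)=K_0(E)/K_\ell(E)$ and sends $\delta_x$ to $\delta_x$ for every
$x\in\pi^\Upsilon\fX$. It is an isomorphism of modules over
$\cH_\ell(F)\cong\cH_\ell(E)$.
\end{thm}

\begin{proof}
Step 1. Over either field, $\pr(\cH_{\ell,n})=\cM_\ell$.

Let $\gamma=a\pi^\alpha b$, where $a,b\in G(R)$, $\alpha\in\Upsilon$ and $bH\in\fX$.
Put
\[
u_\gamma:=e_\ell*\frac{1_{K_n\gamma K_n}}{\vol(K_n\gamma K_n)}\in\cH_{\ell,n}.
\]
Since $a$ and $b$ normalize $K_n$, condition (U2) gives
$K_n\gamma K_nH=K_n\gamma H$. So $\pr(u_\gamma)$ is supported on the single orbit
$K_\ell\gamma H$. It is $K_\ell$-invariant and has integral $1$. Hence
\begin{equation}\label{eq:u}
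\pr(u_\gamma)=\delta_{\gamma H}.
\end{equation}
By (U1) and the surjectivity of $G(R)\to K_0/K_\ell$, every $K_\ell$-orbit is of this
form. So the functions \eqref{eq:u} span $\cM_\ell$.

Step 2. Existence and uniqueness of $\Psi$.

By Step 1, Proposition \ref{prop:key} with $m=n$ gives an isomorphism of modules
$\Psi:\cM_\ell(F)\to\cM_\ell(E)$ that intertwines the actions of $K_0/K_\ell$. By
Lemma \ref{lem:int} for $A=G$, the volume of $K_n\gamma K_n$ is the same over both
fields. Hence $\Phi(u_\gamma)=u_\gamma$, and \eqref{eq:u} gives
$\Psi(\delta_{\gamma H})=\delta_{\gamma H}$. Uniqueness holds because the
$K_0$-translates of the $\delta_x$, for $x\in\pi^\Upsilon\fX$, span $\cM_\ell(F)$.
\end{proof}

\begin{rem}
In \cite{AAG} the condition $\Psi(\delta_x)=\delta_x$ is imposed only on a set
$\Delta\subset\pi^\Upsilon\fX$ of representatives of the $K_0$-orbits. The same
argument gives uniqueness under this weaker condition. Since $\Psi$ is an isometry and
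$\|\delta_x\|^2=1/\vol(K_\ell x)$, it also sends $1_{K_\ell x}$ to $1_{K_\ell x}$.
\end{rem}

\begin{rem}
We use \cite{Gan} only to make $n$ explicit. If one quotes \cite{Kaz} alone, the proof
applies as soon as $E$ is so close to $F$ that Kazhdan's map of level $n$ is
multiplicative. This already gives \cite[Theorem 3.2.3]{AAG}.
\end{rem}

\section{Independence of the Residue Field}\label{sec:res}

In this section we prove Theorem \ref{intro:Z}. The constant $\ell_0$ of a pair over
$\bZ$ is allowed to depend on $q$, so we have to redo Step 1 above with a bound that
does not involve $\ell_0$.

Let $(G,H)$ be a uniform pair over $R$. Fix $F$ and write $O=O_F$. Let $\fg,\fh,\fb$ be
the Lie algebras of $G,H,B$, and put $L=\fg(O)$. We write the adjoint action by
juxtaposition.

\begin{notn}\label{not:c}
Let $S\subset H$ be the torus of Proposition \ref{prop:Cartan}, and let
$L=\bigoplus_{\chi\in\Omega}L_\chi$ be its weight decomposition. For $\mu\in X_*(S)$,
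define $w(\mu)\in\bZ_{\ge0}^\Omega$ by
$w(\mu)_\chi:=\max(0,1-\langle\chi,\mu\rangle)$. By Dickson's lemma, there is a finite
set $\Sigma\subset X_*(S)$ such that every $w(\mu)$ is coordinatewise at least
$w(\nu)$ for some $\nu\in\Sigma$. Fix an integer $c>\dim G$ that bounds all the
coordinates of the $w(\nu)$, $\nu\in\Sigma$. The choice of $c$ involves only $\dim G$
and the pair $(X^*(S),\Omega)$.
\end{notn}

\begin{lem}\label{lem:xi}
Let $\xi$ be a linear form on $\fg(F)$ such that $\xi(L)\subset O$, $\xi(\fh(F))=0$,
and $\xi(k\fb(O))\subset\pi^cO$ for some $k\in K_0$. Then
$\xi(a\pi^\nu L)\subset\pi O$ for some $a\in H(O)$ and $\nu\in\Sigma$.
\end{lem}

\begin{proof}
Let $\sigma$ be the sum of the positive coroots of $G$. For every positive root
$\beta$ we have $2\le\langle\beta,\sigma\rangle\le\dim G<c$. Hence
$\pi^{-\sigma}L\subset\pi^{1-c}\fb(O)+\pi L$, and $g:=k\pi^{-\sigma}$ satisfies
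$\xi(gL)\subset\pi O$.

Next we replace $g$ by an element of $H(F)$. By (U1), there is $h\in H(F)$ with
$g^{-1}h\in K_0\pi^\alpha b$, where $\alpha\in\Upsilon$, $b\in G(R)$ and $bH\in\fX$.
By (U2),
\[
hK_jh^{-1}\subset gK_jg^{-1}H(F)\qquad\text{for all large }j .
\]
We differentiate this inclusion, after embedding $G$ in a matrix group over $O$. Given
$Y\in L$, choose $k_j\in K_j$ with $k_j\equiv1+\pi^jY \bmod \pi^{2j}$. Write
$hk_jh^{-1}=gk'_jg^{-1}h_j$, where $h_j\in H(F)$ and
$k'_j\equiv1+\pi^jY_j\bmod\pi^{2j}$ with $Y_j\in L$. Along a subsequence, $Y_j$ tends
to some $Y'\in L$, and then $\pi^{-j}(h_j-1)$ tends to $hY-gY'$. This limit lies in
$\fh(F)$. Thus $hL\subset gL+\fh(F)$, and so $\xi(hL)\subset\pi O$.

By the Cartan decomposition of $H$, we have $hL=a\pi^\mu L$ with $a\in H(O)$ and
$\mu\in X_*(S)$. Since $\xi(L)\subset O$, the inclusion $\xi(a\pi^\mu L)\subset\pi O$
says exactly that $\xi(aL_\chi)\subset\pi^{w(\mu)_\chi}O$ for all $\chi\in\Omega$. It
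therefore remains true when $\mu$ is replaced by $\nu\in\Sigma$ with
$w(\nu)\le w(\mu)$.
\end{proof}

\begin{prop}\label{prop:gen}
For every $\ell\ge0$ we have $\pr(\cH_{\ell,\ell+2c}(F))=\cM_\ell(F)$.
\end{prop}

\begin{proof}
Since $\pr$ is onto, $\cM_\ell$ is the increasing union of the spaces
$\pr(\cH_{\ell,m})$. So it suffices to show that
$\pr(\cH_{\ell,m+1})\subset\pr(\cH_{\ell,m})$ for $m\ge\ell+2c$.

Put $j=m+1-c$, so that $j\ge\max(\ell,c)$. The map $1+\pi^jY\mapsto Y$ is a
$K_0$-equivariant isomorphism $K_j/K_{m+1}\cong L/\pi^cL$. The space $\cH_{\ell,m+1}$
is thus spanned by functions $f$ that are supported on a single set $K_\ell gK_j$ and
transform on the right by a character $\theta$ of $K_j/K_{m+1}$. Fix such an $f$ with
$\pr f\neq0$.

Step 1. Restrictions on $\theta$.

Since $\pr f\ne0$, the character $\theta$ is trivial on $K_j\cap H(F)$. Since
$f(g)\ne0$, it is trivial on $K_j\cap g^{-1}K_\ell g$. Write
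$g\in K_0\pi^\lambda k^{-1}$ with $\lambda$ dominant and $k\in K_0$. Conjugation by
$\pi^\lambda$ maps $K_j\cap B(F)$ into itself, so $\theta$ is trivial on
$k(K_j\cap B(F))k^{-1}$.

Let $\psi$ be a character of $F$ that is trivial on $O$ but not on $\pi^{-1}O$. On
$L/\pi^cL$ we have $\theta(Y)=\psi(\pi^{-c}\xi(Y))$ for a linear form $\xi:L\to O$,
which is determined modulo $\pi^c$. As $H$ and $B$ are smooth, $\xi$ maps $\fh(O)$ and
$k\fb(O)$ into $\pi^cO$. As $\fh(O)$ is a direct summand of $L$, we can choose $\xi$ to
vanish on it. Lemma \ref{lem:xi} now gives $h=a\pi^\nu\in H(F)$ with $\nu\in\Sigma$
and $\xi(hL)\subset\pi O$.

Step 2. Lowering the level.

The cocharacter $\nu$ is $K_0$-conjugate to some $\eta\in X_*(T)$. By the choice of
$c$, we have $\langle\beta,\eta\rangle\geq1-c$ for every root $\beta$. The group $K_m$
is generated by $K_m\cap T(F)$ and the root subgroups $U_\beta(\pi^mO)$. Conjugation by
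$\pi^\eta$ fixes the former and takes the latter to
$U_\beta(\pi^{m+\langle\beta,\eta\rangle}O)\subset K_j$. Hence
$hK_mh^{-1}\subset K_j$, and the image of this group in $L/\pi^cL$ lies in the image
of $\pi^{c-1}hL$. Since $\xi(hL)\subset\pi O$, it follows that $\theta$ is trivial on
$hK_mh^{-1}$.

Therefore $f'(x):=f(xh^{-1})$ is right $K_m$-invariant, that is,
$f'\in\cH_{\ell,m}$. Since $h\in H(F)$, we have $\pr f'=\pr f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:Z}]
We first check that one $c$ serves for all $q$. Fix a faithful representation $V$ of
$G$ over $\bZ$. Let $M$ be the geometric character lattice of the centralizer of $S$ in
$H_{\bF_q}$, which is a maximal torus. The group $H$ has a split maximal torus
\'etale-locally on the connected scheme $\Spec\bZ$. So the lattice $M$, together with
the weights of $V$ and of $\fg$, does not depend on $q$ up to isomorphism. The
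Frobenius permutes the weights of $V$, which generate $M$, so there are only finitely
many possibilities for its action. Now $X^*(S)$ is the largest torsion-free quotient of
$M$ on which the Frobenius acts trivially. Hence only finitely many pairs
$(X^*(S),\Omega)$ occur, and $c$ can be chosen independently of $q$.

Put $C=2c$ and $n=\ell+C$. Let $F$ and $E$ be local fields with an isomorphism
$O_F/\cP_F^n\cong O_E/\cP_E^n$. Use it to identify both residue fields with $\bF_q$ and
to choose matching uniformizers. These choices make $F$ and $E$ into $(R,\pi)$-local
fields for $R=W(\bF_q)[[\pi]]$. They are $n$-close as such, because a homomorphism
$W(\bF_q)\to O_E/\cP_E^n$ is determined by its reduction. The theorem follows from
Propositions \ref{prop:key} and \ref{prop:gen}.
\end{proof}

\section{Applications}\label{sec:ap}

The deductions in this section follow \cite{AAG}.

\subsection{Multiplicities}

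Let $\ell\ge1$. By \cite[\S3.9]{BD}, the category of smooth representations of $G(F)$
is the direct sum of two subcategories. One consists of the representations with no
$K_\ell$-fixed vectors. The other is equivalent, by $\rho\mapsto\rho^{K_\ell}$, to the
category of $\cH_\ell(F)$-modules. Thus $\Phi$ induces a bijection $\rho\mapsto\rho'$
between the irreducible representations of $G(F)$ and of $G(E)$ that have nonzero
$K_\ell$-fixed vectors.

\begin{cor}\label{cor:mult}
Under the hypotheses of Theorem \ref{thm:main}, with $\ell\geq1$, we have
\[
\dim\Hom_{H(F)}(\rho,\bC)=\dim\Hom_{H(E)}(\rho',\bC).
\]
\end{cor}

\begin{proof}
By Frobenius reciprocity and the decomposition above,
\[
\Hom_{H(F)}(\rho,\bC)\cong\Hom_{G(F)}\bigl(\Sc(G(F)/H(F)),\widetilde\rho\bigr)
\cong\Hom_{\cH_\ell(F)}\bigl(\cM_\ell(F),\widetilde\rho^{\,K_\ell}\bigr).
\]
The map $\Phi$ commutes with inversion on the group, so $\rho\mapsto\rho'$ commutes
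with taking contragredients. Now apply Theorem \ref{thm:main}.
\end{proof}

Recall that $(G(F),H(F))$ is a Gelfand pair if $\dim\Hom_{H(F)}(\rho,\bC)\le1$ for all
irreducible smooth $\rho$. Every such $\rho$ has $K_\ell$-fixed vectors for some
$\ell\ge1$. For every $n$, the field $\bF_q((\pi))$ is $n$-close to the fraction field
of $W(\bF_q)[[\pi]]/(\pi^n-p)$, where $p$ is the prime dividing $q$. This proves
Corollary \ref{intro:Gel} for all uniform pairs over $\bZ$.

\subsection{The two examples}

The pair $(\GL_{r+1}\times\GL_r,\Delta\GL_r)$ is uniform by \cite[\S4.2]{AAG}. Together
with the characteristic zero theorem of \cite{AGRS}, Corollary \ref{intro:Gel} recovers
multiplicity one for the restriction from $\GL_{r+1}(F)$ to $\GL_r(F)$, for all $F$.

The second example is treated in \cite[\S4.1]{AAG} in characteristic different from
$2$. The two axioms that we need hold without this restriction, with the same
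representatives.

\begin{prop}
The pair $(G,H)=(\GL_{r+s},\GL_r\times\GL_s)$ is uniform over $\bZ$, with $\ell_0=0$.
Consequently $(G(F),H(F))$ is a Gelfand pair for every local field $F$.
\end{prop}

\begin{proof}
Assume $r\ge s$, and use blocks of sizes $s,r-s,s$. Put $\fX=\{bH\}$, where
\[
b=\begin{pmatrix}I&0&I\\0&I&0\\0&0&I\end{pmatrix},\qquad\text{and put}\qquad
\Upsilon=\{(\alpha_1,\dots,\alpha_s,0,\dots,0)\mid\alpha_i\le0\}.
\]
By the Iwasawa decomposition, every double coset $K_0gH(F)$ contains a matrix
$\left(\begin{smallmatrix}I_r&Z\\0&I_s\end{smallmatrix}\right)$. Within the double coset
we may multiply $Z$ on both sides by invertible integral matrices, and add an integral
matrix to it. By the theory of elementary divisors we reach $\pi^\alpha b\pi^{-\alpha}$
for some $\alpha\in\Upsilon$. As $\pi^{-\alpha}\in H(F)$, this proves (U1).

Let $j\ge1$, and let $k\in K_j$ have first block row $(Z_1,Z_2,Z_3)$. The matrix
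\[
k'=\begin{pmatrix}Z_1&Z_2&Z_3\\0&I&0\\0&0&Z_1+Z_3\end{pmatrix}
\]
lies in $K_j\cap bH(F)b^{-1}$. The first block row of $kk'^{-1}$ is $(I,0,0)$, so
$\pi^\alpha kk'^{-1}\pi^{-\alpha}\in K_j$ for $\alpha\in\Upsilon$. Hence
$\pi^\alpha kbH=\pi^\alpha kk'^{-1}bH\subset K_j\pi^\alpha bH$, which proves (U2).

In characteristic zero the pair is a Gelfand pair by \cite[Theorem 1.1]{JR}. The last
assertion now follows from Corollary \ref{intro:Gel}.
\end{proof}

\end{document}
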